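# Unperturbation theory with analytic potentials: which fluctuation operators are allowed

Claude

*Autonomous unpublished manuscript*

**Abstract.** The potential of a system with instantons can be reconstructed from its fluctuation operator, but the result is usually singular. Hasanov and Kolganov selected the analytic cases among the reflectionless Pöschl–Teller and the shape-invariant operators. We give a necessary and sufficient condition of analyticity for an arbitrary operator with massive asymptotics, and solve it for all reflectionless and all hypergeometric Natanzon operators. A reflectionless tunneling solution in a $C^4$ potential has at most two bound states. If the potential is analytic on the real line, it is the sine-Gordon or the double-well one. Reflectionless bounces, in contrast, exist in two infinite series of potentials analytic on the real line. In the Natanzon class, each shape-invariant family is contained in a family with additional continuous parameters, and we determine which members are analytic on the real line. Finally, we extend the reconstruction to any number of degrees of freedom, for equal or generic vacuum masses.

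## 1. Introduction

Instantons control the level splitting of degenerate vacua and the decay of metastable ones. Beyond the leading exponent, their contribution depends on the spectrum and the Green's function of the fluctuation operator. These are explicitly known for only a few potentials, such as the double-well, inverted double-well, cubic and sine-Gordon ones. It is therefore natural to begin with a solvable operator and look for the Lagrangian that produces it.

This inverse problem goes back to Christ and Lee [2], who noticed that higher Pöschl–Teller operators give potentials with branch points at the vacua. These potentials were studied further in [3, 4], and their quantization is a subject of current work [5]. Other solvable operators were used in [6–9]. In particular, Bordag and Yurov [7] conjectured that reflectionless operators can only give tunneling potentials similar in shape to the double-well or the sine-Gordon one.

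The closest work to ours is that of Hasanov and Kolganov [1], who asked when the reconstructed potential is analytic, so that all vertices of the loop expansion are regular. They showed that the reflectionless Pöschl–Teller operators give only the four potentials named above. They also wrote the reconstruction for Natanzon operators and found infinite analytic families in the shape-invariant subclass. General reflectionless and Natanzon operators were not classified, and the case of many degrees of freedom was posed as an open problem.

Here we address these three questions. Our starting point is a criterion stated in terms of the operator alone: near a vacuum of mass $m$, its coefficient must be a convergent power series in $e^{-m|\tau|}$. The necessity of such a series is an instance of Poincaré linearization, and the same series is familiar as the generating function of threshold amplitudes [10, 11]. We prove the converse and use it to obtain complete lists.

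For reflectionless operators, the list contains two infinite series of bounce potentials that are analytic on the whole real line. At the same time, it gives an exact form of the Bordag–Yurov statement for analytic potentials. For Natanzon operators, shape invariance turns out to be unnecessary: analyticity along the instanton quantizes the local exponents and leaves the change of variable free. Dropping shape invariance even removes singularities at finite distance, which were overlooked in [1].

The plan is the following. Section 2 derives the criterion. Sections 3 and 4 apply it to reflectionless and Natanzon operators, with the results collected in Tables 1 and 2. Section 5 treats many degrees of freedom, and Section 6 discusses the results. Appendices A and B contain the technical parts of the two classifications.

## 2. Analyticity of the reconstruction

### 2.1 Reconstruction procedure

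For the Euclidean action $\int d\tau\,\bigl(\tfrac12\dot x^2+V(x)\bigr)$, an instanton $x_c(\tau)$ solves $\ddot x_c=V'(x_c)$. Its fluctuation operator

$$K=-\partial_\tau^2+W(\tau),\qquad W(\tau)=V''(x_c(\tau))\tag{2.1}$$

has the zero mode $\eta=\dot x_c$.

Conversely, let $W$ be real and continuous, with $W\to m_\pm^2>0$ as $\tau\to\pm\infty$, and let $K$ have a real normalizable zero mode $\eta$. The reconstruction [1, 7] is

$$x_c(\tau)=\int^\tau\eta\,d\tau',\qquad V(x_c(\tau))=\tfrac12\eta^2(\tau).\tag{2.2}$$

Wherever $\eta\neq0$, differentiation gives $V'=\dot\eta$ and $V''=W$. Both $\eta$ and $\dot\eta$ decay exponentially, so $x_c$ has finite limits $x_\pm$.

We call $V$ *locally analytic* if it is single-valued and real analytic in a neighborhood of the closure of the instanton image. We call it *globally analytic* if it moreover continues analytically to all real $x$, and *meromorphic* if it continues meromorphically to the complex plane. Models related by affine changes of $x$ and $\tau$ are identified.

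### 2.2 The criterion

Suppose that $V$ is locally analytic. Then $x_c$ and $W$ are analytic in $\tau$. If $\eta(\tau_0)=0$, uniqueness for Newton's equation makes $x_c$, and hence $W$, even about $\tau_0$. Two such zeros would make $\eta$ periodic, so there is at most one.

Near $x_+$, put $\xi=x_c-x_+$. Energy conservation reads $\dot\xi=-m_+\xi\,u(\xi)$, where $u$ is analytic and $u(0)=1$. The local coordinate

$$\hat\xi=\xi\exp\int_0^\xi\Bigl(\frac1{u(\xi')}-1\Bigr)\frac{d\xi'}{\xi'}$$

obeys $d\hat\xi/d\tau=-m_+\hat\xi$. Therefore $x_c$ and $W$ are holomorphic functions of $q=e^{-m_+\tau}$ near $q=0$. The other end is treated in the same way.

Now assume that $W$ has all these properties, and write $W=w(q)$. The zero mode equation

$$m_+^2(q\partial_q)^2\eta=w(q)\,\eta$$

has a regular singular point at $q=0$ with exponents $\pm1$. Its decaying solution is holomorphic and has a simple zero there. The same is true of $x_c-x_+$, so $q$ and $V$ are analytic functions of $x$ near $x_+$.

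At finite $\tau$ with $\eta\ne0$, the inverse function theorem applies. At a zero $\tau_0$ about which $W$ is even, $\eta$ is odd and $\dot\eta(\tau_0)\neq0$. Then $x_c$ and $V$ are analytic in $(\tau-\tau_0)^2$, and $x_c$ is an invertible function of this variable, as already observed in [1]. We have obtained the following.

**Criterion.** *The potential is locally analytic if and only if both conditions hold:*

- **(C1)** *$W$ is real analytic, and for large $\pm\tau$ it is a convergent power series in $e^{-m_\pm|\tau|}$.*
- **(C2)** *Either $\eta$ has no zeros (tunneling solution), or it has exactly one zero and $W$ is even about it (bounce).*

### 2.3 An obstruction to continuation

Set $m_+=1$ and write $x_c=h(q)$, so that

$$V(h)=\tfrac12(qh')^2,\qquad V'(h)=(q\partial_q)^2h,\qquad V''(h)=w(q).\tag{2.3}$$

Continue $h$ and $w$ analytically along a path in the $q$-plane. These identities persist if $V$ is meromorphic. They also persist if $V$ is globally analytic and $h$ is real on the path.

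Suppose that the path reaches a point $q_0\neq0$ where $h'(q_0)=0$. By (2.3), $V$ is finite, and hence holomorphic, at $h(q_0)$. Uniqueness for Newton's equation gives $h(q)=h(q_0^2/q)$ near $q_0$, and therefore

$$w(q)=w(q_0^2/q).\tag{2.4}$$

Thus every turning point of the continued trajectory must produce a symmetry of $W$.

## 3. Reflectionless operators

Let $W-1$ decay rapidly and have vanishing reflection coefficient, where we have set $m_\pm=1$. All such operators are given by the multisoliton formula [12, 13]

$$W=1-2\partial_\tau^2\ln D,\qquad D=\sum_{S\subset\{1,\dots,\ell\}}\ \prod_{j\in S}b_jq^{2\kappa_j}\prod_{\substack{i,j\in S\\ i<j}}\Bigl(\frac{\kappa_i-\kappa_j}{\kappa_i+\kappa_j}\Bigr)^2.\tag{3.1}$$

Here $q=e^{-\tau}$, the $b_j$ are positive, and the $\kappa_j$ are positive and distinct. The eigenvalues are $1-\kappa_j^2$, so a zero mode exists when one of the $\kappa_j$ equals $1$. It is proportional to $q\tilde D/D$, where $\tilde D$ is obtained from $D$ by the substitution $b_j\to b_j(1-\kappa_j)/(1+\kappa_j)$. The potential is therefore

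$$x=\int_0^q\frac{\tilde D}{D}\,dq',\qquad V=\frac12\Bigl(\frac{q\tilde D}{D}\Bigr)^2.\tag{3.2}$$

Dividing $D$ by its highest term shows that the reflection $\tau\to-\tau$ acts as

$$b_j\to \bar b_j^{\,2}/b_j,\qquad \bar b_j=\prod_{i\ne j}\frac{\kappa_i+\kappa_j}{|\kappa_i-\kappa_j|}.\tag{3.3}$$

Thus $W$ is even exactly when $b_j=\bar b_j$ for all $j$.

### 3.1 Parametric form of the potentials

For later use, consider the more general sum

$$D=\sum_S f_S(q)\prod_{j\in S}q^{2\kappa_j},\tag{3.4}$$

where the $f_S$ are holomorphic at $q=0$, $f_\varnothing=1$, and $f_{\{j\}}(0)\neq0$. If all $2\kappa_j$ are integers, then $\partial_\tau^2\ln D$ is holomorphic in $q$.

Otherwise, let $2\kappa_i$ be the smallest non-integer among them. Every term containing a non-integer exponent is then $O(q^{2\kappa_i})$, and only $S=\{i\}$ contributes at this order. Differentiating the convergent expansion of the logarithm, we find

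$$\partial_\tau^2\ln D=(\text{holomorphic in }q)+4\kappa_i^2f_{\{i\}}(0)\,q^{2\kappa_i}\bigl(1+o(1)\bigr).\tag{3.5}$$

By (3.3), the same analysis applies to (3.1) at $\tau\to-\infty$. Hence (C1) holds if and only if all $2\kappa_j$ are integers. It remains to impose (C2), using the oscillation theorem.

**Tunneling solutions.** The zero mode is the ground state, so all $\kappa_j\le1$. Only two sets of $\kappa_j$ are possible. The set $\{1\}$ gives the sine-Gordon potential. For $\{\frac12,1\}$, a shift of $\tau$ leaves one parameter $b>0$:

$$D=(1+q)^3+(b-1)q^2(3+q),\qquad \tilde D=1+q.\tag{3.6}$$

This is the double-well potential for $b=1$, and its deformation studied in [1] for $b\ne1$. Reflection sends $b$ to $1/b$.

Much less than analyticity is needed for this conclusion. Suppose only that $V$ is $C^4$ on the closed interval between the vacua. Then $\dot\xi=-\xi+O(\xi^2)$ gives $\xi=cq+O(q^2)$, so that

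$$W=1+c'q+O(q^2).$$

Comparison with (3.5) forces every $\kappa_j<1$ to equal $\frac12$.

The number of derivatives is optimal. Fix $0<\alpha<1$ and take arbitrarily many $\kappa_j$ in $[\frac{1+\alpha}2,1]$, including $1$. Then $W-1$ and $\tilde D/D-1$ are $O(q^{1+\alpha})$, together with their $\tau$-derivatives. Hence $V'''=\dot W/\eta=O(|\xi|^\alpha)$ and $V''''=O(|\xi|^{\alpha-1})$ at each vacuum. The potential is thus of Hölder class $C^{3,\alpha}$, with as many bound states as we wish.

**Bounces.** Exactly one $\kappa_j$ exceeds $1$, and it equals $n/2$ for an integer $n\ge3$. Evenness fixes all the $b_j$. With

$$r=\frac{n+2}{n-2},\qquad s=\frac{n+1}{n-1},$$

we obtain two series. The series $\mathrm I_n$ has $\{\kappa_j\}=\{1,\frac n2\}$ and

$$D=1+rq^2+rq^n+q^{n+2},\qquad \tilde D=1-q^n.\tag{3.7}$$

The series $\mathrm{II}_n$ has $\{\kappa_j\}=\{\frac12,1,\frac n2\}$ and

$$\begin{aligned}D&=1+3sq+3rq^2+rsq^3+q^n\,(rs+3rq+3sq^2+q^3),\\ \tilde D&=1+sq-sq^n-q^{n+1}.\end{aligned}\tag{3.8}$$

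For $\mathrm I_4$ we have $D=(1+q^2)^3$, which is the inverted double well. For $\mathrm{II}_3$ we have $D=(1+q)^6$, which is the cubic potential.

### 3.2 Continuation beyond the instanton image

Consider (3.6) with $b\ne1$. By reflection we may take $b>1$. Then $D>0$ on $[-1,0]$, while $\tilde D(-1)=0$. If $V$ were globally analytic or meromorphic, (2.4) would give $w(q)=w(1/q)$, that is, $b=1$. Hence no nontrivial deformation of the double well has either property.

The two bounce series are continued in Appendix A. Together, these results give the complete list.

**Table 1.** *All reflectionless operators with a locally analytic potential. The first two rows also exhaust the reflectionless tunneling solutions in $C^4$ potentials.*

| Instanton | Eigenvalues | Locally analytic | Globally analytic | Meromorphic |
|---|---|---|---|---|
| Tunneling | $0$ | yes | yes | yes (sine-Gordon) |
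| Tunneling (3.6) | $0,\ \frac34$ | $b>0$ | $b=1$ | $b=1$ (double well) |
| Bounce $\mathrm I_n$ | $1-\frac{n^2}4,\ 0$ | $n\ge3$ | $n\ge4$ | $n=4$ (inverted double well) |
| Bounce $\mathrm{II}_n$ | $1-\frac{n^2}4,\ 0,\ \frac34$ | $n\ge3$ | odd $n\ge 3$ | $n=3$ (cubic) |

Among all reflectionless operators, the four textbook potentials are thus singled out by meromorphy. Analyticity on the real line allows infinitely many others.

### 3.3 Explicit example

For $\mathrm I_6$, the substitution $v=q/(1+q^2)=1/(2\cosh\tau)$ turns (3.2) into

$$x=\int_0^v\frac{(1-t^2)\,dt}{1-2t^2-2t^4},\qquad V=\frac{v^2(1-4v^2)(1-v^2)^2}{2\,(1-2v^2-2v^4)^2}.\tag{3.9}$$

On the interval $v^2<(\sqrt3-1)/2$ the integrand is positive, and it has poles at both ends. Hence $x$ covers the real line, and $V$ is manifestly globally analytic. The bounce turns at $v=\frac12$. Its fluctuation operator is reflectionless and has the spectrum $\{-8,0\}\cup[1,\infty)$.

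### 3.4 Isospectral deformations

Equation (3.5) also applies to deformations of an arbitrary locally analytic tunneling potential, with or without reflection. Choose some normalized bound states $\psi_j$ of $K$, with eigenvalues $E_j$, and nonzero parameters $\sigma_j>-1$. The standard transformation [14]

$$W\to W-2\partial_\tau^2\ln\det\Bigl(\delta_{ij}+\sigma_i\int_\tau^\infty\psi_i\psi_j\,d\tau'\Bigr)\tag{3.10}$$

is nonsingular and preserves the spectrum. Zero remains the lowest eigenvalue, so (C2) still holds.

Put $q=e^{-m_+\tau}$ and $\kappa_j=(1-E_j/m_+^2)^{1/2}$. By (C1) and the Frobenius method, $\psi_j$ is $q^{\kappa_j}$ times a holomorphic function that does not vanish at $q=0$. Expanding the determinant in principal minors gives a sum of the form (3.4). The same is true at $-\infty$, up to a constant factor, by orthonormality.

Thus (C1) survives exactly when all $2\kappa_j$ are integers at both ends. Since $E_j\ge0$, we conclude that *the deformation preserves local analyticity if and only if every chosen level has $E_j=0$ or $E_j=\frac34m_+^2=\frac34m_-^2$.*

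## 4. Natanzon operators

### 4.1 Overview

Natanzon operators [15] are those whose eigenvalue problem reduces, by an energy-independent change of variable, to a Fuchsian equation with three singular points. We include both real forms [16], with singular points $\{0,1,\infty\}$ or $\{i,-i,\infty\}$. Let $P=z(1-z)$ or $P=1+z^2$, respectively, and let $R$ and $Q$ be real polynomials of degree at most two. Then

$$\dot z^2=\frac{4P^2}{R},\qquad W=\frac QR-\frac12\{z,\tau\},\tag{4.1}$$

where $z(\tau)$ is real and $\{z,\tau\}$ is the Schwarzian derivative. The substitution $\psi=|\dot z|^{-1/2}\phi(z)$ turns $K\psi=E\psi$ into

$$\phi''+\frac{ER-Q}{4P^2}\,\phi=0.\tag{4.2}$$

The squares of its three exponent differences are affine functions of $E$.

By (C1), we need only those operators for which $W$ is analytic on the whole $\tau$-line. Appendix B.1 shows that a nonconstant $W$ of this kind can be brought to one of two types.

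**Real type.** Here $P=z(1-z)$, $0<z<1$, and $R>0$ on $[0,1]$. Let $\lambda_0,\lambda_1,\mu$ be the exponent differences at $0,1,\infty$ for $E=0$. A normalizable zero mode with $j$ zeros exists exactly when [15]

$$\lambda_0,\lambda_1>0,\qquad \mu=\lambda_0+\lambda_1+2j+1.\tag{4.3}$$

It is expressed through a Jacobi polynomial:

$$\eta=R^{1/4}z^{\lambda_0/2}(1-z)^{\lambda_1/2}P_j^{(\lambda_0,\lambda_1)}(1-2z).\tag{4.4}$$

The three exponent differences determine $Q$ and do not constrain $R$.

**Complex type.** Here $P=1+z^2$, $z$ runs over the real line, and $R$ is positive and of degree exactly two. We write

$$z=\tan\vartheta,\qquad R=(1+z^2)\,\mathcal R(\vartheta),\qquad \mathcal R=a_0+a_1\cos2\vartheta+a_2\sin2\vartheta>0.$$

If both $R$ and $Q$ are even in $z$, the operator is also of real type. Otherwise we call it *properly complex*. As shown in Appendix B.3, the normalizable zero modes without zeros are exactly

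$$\eta=\mathcal R^{1/4}(\cos\vartheta)^{\mu/2}e^{\rho\vartheta},\qquad \mu>0,\quad\rho\in\mathbb R.\tag{4.5}$$

### 4.2 Local analyticity

Each end of the $\tau$-line corresponds to a singular point, with local coordinate $t=z$, $1-z$ or $1/z$. Integrating (4.1) gives a holomorphic coordinate $\chi=t+O(t^2)$ such that

$$|\chi|\propto e^{-\omega|\tau|},\qquad \omega=2/\sqrt c .$$

Here $c$ is $R(0)$, $R(1)$ or the leading coefficient of $R$, respectively. Since $W$ is rational in $z$ and finite at this point, it has a convergent expansion

$$W=\sum_{k\ge0}F_k\chi^k.\tag{4.6}$$

If $\lambda$ is the exponent difference there at $E=0$, the vacuum mass is $m=\omega\lambda/2$.

Condition (C1) says that $2k/\lambda$ is an integer whenever $F_k\neq0$. Equivalently, $2g/\lambda$ is an integer, where

$$g=\gcd\{k\ge1:F_k\ne0\}.$$

A hidden symmetry of $W$ could make $g>1$ and produce exceptional solutions. In Appendix B.2 we prove that this does not happen: *for an operator of real or properly complex type with a normalizable zero mode, $g=1$ at each end.* Hence (C1) is equivalent to $\lambda=2/N$ at each end, with a positive integer $N$.

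The same fact determines the bounces. Suppose that $W$ is even about some point.

- For the real type, the two tails contain the same decay rates. Since $g=1$, they have the same $\omega$, so $R(0)=R(1)$. Equality of the masses then gives $\lambda_0=\lambda_1$. Conversely, these two conditions make $R$ and $Q$ invariant under $z\to1-z$, so $W$ is even about $z=\frac12$.
- For the properly complex type, the two tails are the same series (4.6), taken at positive and at negative $\chi$. Evenness makes it invariant under $\chi\to-c'\chi$ for some $c'>0$. Then only even $k$ occur, which contradicts $g=1$.

Substituting the zero modes in (2.2), we conclude that *the following three families are all the locally analytic potentials with Natanzon fluctuation operators.* Here $N_0,N_1,N,M$ are arbitrary positive integers.

**(a) Tunneling, real type.** For any $R$ positive on $[0,1]$,

$$dx=\tfrac12R^{3/4}z^{\frac1{N_0}-1}(1-z)^{\frac1{N_1}-1}dz,\qquad V=\tfrac12R^{1/2}z^{\frac2{N_0}}(1-z)^{\frac2{N_1}}.\tag{4.7}$$

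**(b) Bounce.** With $\zeta=(2z-1)^2$, $R=1-\varepsilon\zeta$ and any $\varepsilon<1$,

$$dx=\tfrac12R^{3/4}(1-\zeta)^{\frac1N-1}d\zeta,\qquad V=\tfrac12R^{1/2}\zeta(1-\zeta)^{\frac2N}.\tag{4.8}$$

**(c) Tunneling, complex type.** For any positive $\mathcal R$ and real $\rho$,

$$dx=\tfrac12\mathcal R^{3/4}(\cos\vartheta)^{\frac1M-1}e^{\rho\vartheta}d\vartheta,\qquad V=\tfrac12\mathcal R^{1/2}(\cos\vartheta)^{\frac2M}e^{2\rho\vartheta}.\tag{4.9}$$

The Manning–Rosen, hyperbolic Pöschl–Teller and Scarf families of [1] are the members with constant $R$ or $\mathcal R$. Apart from the scale of $\tau$, families (a) and (c) contain two more continuous parameters, and family (b) contains one.

### 4.3 Continuation beyond the instanton image

**Family (a).** Near $z=0$, put $u=z^{1/N_0}$ and place the vacuum at $x=0$. Then $x/u$ and $V/u^2$ are nonvanishing analytic functions of $u^{N_0}$. For even $N_0$, the potential is therefore symmetric about this vacuum. For odd $N_0$, its continuation is (4.7) at $z<0$, with the real root taken. The coordinate $x$ is monotone there, and only two obstructions are possible.

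The first is a zero of $R$. A simple zero gives $V\sim|x-x_*|^{2/7}$, and a double zero gives $V\sim|x-x_*|^{2/5}$, in both cases at a finite $x_*$.

The second arises as $z\to-\infty$, where $V$ diverges. This happens at infinite $x$ exactly when

$$\tfrac34\deg R+\frac1{N_0}+\frac1{N_1}\ge1.\tag{4.10}$$

The vacuum at $z=1$ is treated identically. If only one of $N_0,N_1$ is even, reflection about its vacuum supplies the remaining half-line. If both are even, the two reflections make $V$ periodic.

**Family (b).** Beyond the turning point we have $\zeta<0$. For $\varepsilon<0$ we meet a zero of $R$, while for $\varepsilon\ge0$ the coordinate $x$ covers a half-line. Beyond the vacuum, the potential is reflected if $N$ is even. If $N$ is odd, it continues to $\zeta>1$, where $R$ has a zero for $0<\varepsilon<1$. The case $\varepsilon=0$ is the polynomial $V\propto x^2(1-x^N)$.

**Family (c).** We use $u=(\cos\vartheta)^{1/M}$ in the same way. For even $M$, the potential is symmetric about both vacua and hence periodic. For odd $M$, (4.9) holds for all real $\vartheta$, and the shift $\vartheta\to\vartheta+\pi$ multiplies $dx$ by $e^{\pi\rho}$. If $\rho=0$, the potential is periodic. Otherwise its zeros accumulate at a finite point, where it cannot be analytic.

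**Table 2.** *All globally analytic potentials with Natanzon fluctuation operators. In family (a), the two vacua may be interchanged.*

| Family | Parities | Necessary and sufficient condition | Shape |
|---|---|---|---|
| (a) | $N_0,N_1$ even | none | periodic |
| (a) | $N_0$ odd, $N_1$ even | $R>0$ for $z\le1$, and (4.10) | triple well |
| (a) | $N_0,N_1$ odd | $R>0$ for all real $z$, and (4.10) | double well |
| (b) | $N$ even | $0\le\varepsilon<1$ | inverted double well |
| (b) | $N$ odd | $\varepsilon=0$ | cubic-like |
| (c) | $M$ even | none | periodic |
| (c) | $M$ odd | $\rho=0$ | periodic |

This corrects the continuation described in Section 4.2 of [1] in two places. First, for constant $R$, condition (4.10) fails whenever one of the integers is odd and both exceed $1$. The corresponding shape-invariant double and triple wells diverge at finite $x$. Second, for even $M$ the analytic continuation of the Scarf potential is periodic even when $\rho\ne0$.

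On the other hand, every positive $R$ of degree two gives a globally analytic potential for all $N_0,N_1$.

## 5. Many degrees of freedom

Multi-field potentials with a prescribed tunneling path were constructed in [17], and two-field examples with solvable fluctuations appear in [4]. Here we prescribe the entire matrix fluctuation operator.

Let $x\in\mathbb R^d$. Let $W(\tau)$ be a real analytic symmetric matrix with limits $\mathsf M_\pm^2$, where $\mathsf M_\pm$ are positive definite. Choose a normalizable zero mode $\eta$ and put $x_c=\int\eta\,d\tau$. We look for a potential satisfying

$$\nabla V(x_c)=\ddot x_c,\qquad \operatorname{Hess}V(x_c)=W,\qquad V(x_\pm)=0.\tag{5.1}$$

We make two assumptions. First, the trajectory is a simple arc: $\eta$ never vanishes, and $x_c$ is injective on $[-\infty,\infty]$. Second, the *distinct* eigenvalues of each $\mathsf M_\pm$ are linearly independent over $\mathbb Q$. This covers equal masses as well as almost all mass matrices.

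### 5.1 Necessary condition

Suppose that $V$ is analytic near $x_+$. The stable manifold of this equilibrium is analytic, and the flow on it has the form $\dot\xi=-\mathsf M_+\xi+O(\xi^2)$.

Poincaré's theorem [18] states that an analytic vector field is analytically linearizable at a zero if its eigenvalues lie in an open half-plane bounded by a line through the origin and have no resonances. Our assumption on the masses excludes resonances. Thus $\xi=H(y)=y+O(y^2)$ with $\dot y=-\mathsf M_+y$.

On the instanton, $y=\sum_{j=1}^{r}y_je^{-\mu_j\tau}$, where the $y_j$ are nonzero eigenvectors with distinct masses $\mu_j$. Put $h(q)=x_++H(\sum_jy_jq_j)$ and $w=\operatorname{Hess}V\circ h$. Rescaling the variables $q_j=e^{-\mu_j\tau}$ separately gives other solutions of Newton's equation. Hence each $q_j\partial_jh$ solves the linearized equation. We obtain the following condition.

- **(C3)** *At each end there are distinct vacuum masses $\mu_1,\dots,\mu_r$ and real convergent series $h(q_1,\dots,q_r)$ and $w(q_1,\dots,q_r)$, with $dh(0)$ of rank $r$, such that for $q_j=e^{-\mu_j|\tau|}$ and large $|\tau|$*

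$$x_c=h(q),\qquad W=w(q),\qquad K\,(q_j\partial_jh)=0,\quad j=1,\dots,r.\tag{5.2}$$

### 5.2 Reconstructing the potential

We begin with a local construction. Let $\gamma(\sigma)$ parameterize an analytic submanifold of $\mathbb R^d$. Suppose that it carries an analytic function $v$, vector $p$ and symmetric matrix $w$ with

$$dv=p\cdot d\gamma,\qquad dp=w\,d\gamma.\tag{5.3}$$

Let $\sigma(x)$ be the nearest-point projection, which is analytic in a tubular neighborhood. Define

$$V(x)=\Bigl[v+p\cdot(x-\gamma)+\tfrac12(x-\gamma)\cdot w\,(x-\gamma)\Bigr]_{\sigma=\sigma(x)}.\tag{5.4}$$

By (5.3), the $\sigma$-derivative of the bracket is quadratic in $x-\gamma$. Therefore

$$\nabla V=p+w(x-\gamma)+O(|x-\gamma|^2).$$

Differentiating once more and using (5.3) again gives $\operatorname{Hess}V=w$ on the submanifold.

On the open trajectory, (5.3) holds with $\gamma=x_c$, $v=\frac12|\eta|^2$, $p=\dot\eta$ and $w=W$.

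Near a vacuum, assume (C3) and take

$$\gamma=h,\qquad v=\tfrac12|\mathcal Eh|^2,\qquad p=\mathcal E^2h,\qquad \mathcal E=\sum_j\mu_jq_j\partial_j .$$

The masses are independent, so a convergent series that vanishes on the curve $q_j=e^{-\mu_j|\tau|}$ vanishes identically. Thus $w$ is symmetric, and $\psi_j=q_j\partial_jh$ satisfies $\mathcal E^2\psi_j=w\psi_j$ for all $q$. This is the second equation in (5.3). The Wronskian

$$\mathcal Eh\cdot\mathcal E\psi_j-\mathcal E^2h\cdot\psi_j$$

is annihilated by $\mathcal E$ and vanishes at $q=0$, so it is zero. This is the first equation in (5.3).

We now have analytic solutions near both vacua and along the middle of the arc. On their overlaps they agree to second order along the trajectory. A partition of unity therefore joins them without affecting (5.1). Thus *a potential satisfying (5.1), smooth on $\mathbb R^d$ and analytic near both vacua, exists if and only if (C3) holds.*

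In two cases more can be said.

- If $r=1$ at both ends, the arc extends through small negative $q$ to a single embedded analytic curve. Then (5.4) is analytic near the whole closed trajectory, and no gluing is needed. For $\mathsf M_\pm=m_\pm\mathbb 1$ we always have $r=1$, and the Frobenius argument of Section 2.2 reduces (C3) to (C1). Hence, *for equal masses, (C1) is necessary and sufficient for the existence of a locally analytic potential in any dimension.*
- If $r=d$ at one end, $h$ is locally invertible. Any solution analytic there obeys $V\circ h=v$ on the curve, and hence identically. A single instanton then determines the potential uniquely in a full neighborhood of that vacuum.

### 5.3 Explicit example

Take $u_1,u_2\in\mathbb R^2$, neither parallel nor orthogonal. Let $\Phi$ be the matrix with columns $u_1e^{-\tau/2}$ and $u_2e^{-\tau}$. The matrix two-soliton operator [19] is defined by

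$$W=\mathbb 1+2\partial_\tau\bigl(\Phi G^{-1}\Phi^T\bigr),\qquad G=\mathbb 1+\int_\tau^\infty\Phi^T\Phi\,d\tau'.\tag{5.5}$$

It is reflectionless. Its bound states are the columns of $\Phi G^{-1}$, with eigenvalues $\frac34$ and $0$. With $q=e^{-\tau}$, we have

$$\det G=(1+|u_1|^2q)\bigl(1+\tfrac12|u_2|^2q^2\bigr)-\tfrac49(u_1\cdot u_2)^2q^3,$$

$$\eta=\frac{q}{\det G}\Bigl[(1+|u_1|^2q)\,u_2-\tfrac23(u_1\cdot u_2)\,q\,u_1\Bigr].$$

The Cauchy–Schwarz inequality shows that $\det G$ is a cubic with positive coefficients and that $u_2\cdot\eta>0$. The trajectory is therefore a simple arc. The entries of $\Phi G^{-1}\Phi^T$ are polynomials in $q$ of degree at most three divided by $\det G$, so (C1) holds at both ends.

Thus (5.4) gives a locally analytic two-field potential with the fluctuation operator (5.5). The two channels cannot be decoupled by a constant rotation, because the coefficients in

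$$W=\mathbb 1-2q\,u_1u_1^T-4q^2\bigl(u_2u_2^T-|u_1|^2u_1u_1^T\bigr)+\dots$$

do not commute.

## 6. Discussion

We have reduced the analyticity of the reconstructed potential to a condition on the tails and the parity of the fluctuation operator. This allowed us to replace the Pöschl–Teller and shape-invariant subclasses studied in [1] by the full reflectionless and Natanzon classes, and to find all their locally and globally analytic potentials. In each of these models the fluctuation equation is solvable at every energy in elementary or hypergeometric functions, so its Green's function is explicit.

Tunneling solutions and bounces behave differently for a simple reason. Analyticity makes the decay rates of reflectionless bound states integer multiples of $m/2$. For a tunneling solution, stability bounds these rates by $m$ and leaves room for only two levels. The negative mode of a bounce has no such bound, and its rate labels the two infinite series.

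Among globally analytic potentials, Table 1 gives the Bordag–Yurov statement in an exact form: the potential must coincide with the sine-Gordon or the double-well one. Their conjecture also concerns continuations through branch points, which we have not considered.

It would be interesting to extend Section 5 to resonant masses, where logarithms can enter the expansion at a vacuum. The reconstruction for gauge theories, proposed in [1], also remains open.

## Appendix A. Continuation of the reflectionless bounces

The bounce covers $0<q\le1$. Its real continuation runs along negative $q$ beyond the vacuum, and along imaginary $\tau$ beyond the turning point. If a pole of $\tilde D/D$ is met before any further zero, then $x$ runs monotonically to infinity, and $V$ is analytic on that half-line.

A zero $q_0$ of $\tilde D/D$ is tested by (2.4). Since $W$ is even, $w(q)=w(1/q)$, and the test becomes $w(q_0^2q)=w(q)$. We have $w=1-8rq^2+\dots$ for $\mathrm I_n$ and $w=1-6sq+\dots$ for $\mathrm{II}_n$. Analyticity at the corresponding point thus requires

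$$q_0^4=1\quad\text{for }\mathrm I_n,\qquad q_0^2=1\quad\text{for }\mathrm{II}_n.\tag{A.1}$$

We omit $\mathrm I_4$ and $\mathrm{II}_3$, whose potentials are polynomials.

### A.1 Series $\mathrm I_n$

*Beyond the vacuum.* For even $n$, $x(q)$ is odd and $V(x)$ is even, so it suffices to continue in the other direction. For odd $n$, both $\tilde D$ and

$$D=(1+q^{n+2})+rq^2(1+q^{n-2})$$

are positive on $(-1,0]$. Since $D(-1)=0$ and $\tilde D(-1)=2$, a half-line is covered.

*Beyond the turning point.* Put $\tau=i\theta$ and $\nu=n/2$. Then

$$\frac{dx}{d\theta}\propto\frac{\sin\nu\theta}{T(\theta)},\qquad T=(\nu-1)\cos(\nu+1)\theta+(\nu+1)\cos(\nu-1)\theta.$$

We have $T(0)=2\nu$ and $T(\pi/\nu)=-2\nu\cos(\pi/\nu)$. For $n\ge5$, $T$ therefore vanishes before the numerator does, and $V$ is globally analytic.

For $n=3$, the function $2T=\cos\frac{5\theta}2+5\cos\frac\theta2$ is positive on $[0,\frac{2\pi}3]$. We reach the zero $q_0=e^{-2\pi i/3}$, which violates (A.1).

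*Complex continuation.* For $n\ne4$, the root $q_0=e^{2\pi i/n}$ of $\tilde D$ has $D(q_0)=(1+r)(1+q_0^2)\ne0$ and violates (A.1). Hence $V$ is not meromorphic.

### A.2 Series $\mathrm{II}_n$

Put $u=\tau/2$ and $y=\tanh u$, and define

$$\mathcal F=n\sinh nu-y\cosh nu,\qquad \mathcal G=(n^2-1)\cosh nu-3y\mathcal F.$$

Substituting $y=(1-q)/(1+q)$ gives

$$(n-1)\tilde D=2q^{n/2}(1+q)\,\mathcal F,\qquad (n-1)(n-2)D=2q^{n/2}(1+q)^3\,\mathcal G.\tag{A.2}$$

Hence $dx/du\propto\mathcal F/(\mathcal G\cosh^2u)$.

*Beyond the turning point.* For $u=i\theta$ we have $\mathcal F=if$, where

$$f=n\sin n\theta-\tan\theta\cos n\theta,\qquad (f\cos\theta)'=(n^2-1)\cos\theta\cos n\theta .$$

The second formula gives $f>0$ on $(0,\frac\pi{2n}]$, and the first gives $f>0$ on $[\frac\pi{2n},\frac\pi n]$. Meanwhile, $\mathcal G$ changes from $n^2-1$ at $\theta=0$ to $3\tan^2\frac\pi n-(n^2-1)$ at $\theta=\frac\pi n$. The latter value is negative for $n\ge4$. A pole is therefore met first, and a half-line is covered.

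*Beyond the vacuum.* The interval $-1<q<0$ corresponds to $u=t+i\pi/2$ with $t>0$, and $y=\coth t$.

For odd $n$, up to a common phase, $\mathcal F$ and $\mathcal G$ become

$$f_1=n\cosh nt-y\sinh nt,\qquad g_1=(n^2-1)\sinh nt-3yf_1 .$$

They satisfy

$$(f_1\sinh t)'=(n^2-1)\sinh t\sinh nt,\qquad (g_1\sinh^2t)'=(n^2-4)f_1\sinh^2t .$$

Both expressions in parentheses vanish at $t=0$. Hence $f_1,g_1>0$, with $f_1\sim t^2$ and $g_1\sim t^3$ as $t\to0$. Thus $|dx/dt|\sim t^{-3}$, a half-line is covered, and $V$ is globally analytic.

For even $n$, up to a common sign,

$$\mathcal F=n\sinh nt-y\cosh nt,\qquad \mathcal G>\Bigl[3\bigl(y-\tfrac n2\bigr)^2+\tfrac{n^2}4-1\Bigr]\cosh nt>0 .$$

The function $\mathcal F$ changes sign on $t>0$. We therefore reach a zero $q_0\in(-1,0)$, which violates (A.1).

*Complex continuation.* The polynomial $\tilde D$ has degree $n+1$ and a simple root at $q=1$. It contains four monomials, so its root at $q=-1$, if present, has multiplicity at most three. For $n\ge4$ it therefore has a root $q_0\ne\pm1$.

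At this root $\mathcal F=0$, which implies $\cosh nu\neq0$ and $\mathcal G=(n^2-1)\cosh nu\ne0$. Thus $D(q_0)\neq0$, condition (A.1) is violated, and $V$ is not meromorphic.

## Appendix B. Analytic structure of Natanzon operators

### B.1 Operators regular on the line

We regard $z$ as a point of the projective line, and assign to $R$ a zero of order $2-\deg R$ at infinity. By (4.1), $W$ is rational in $z$, with poles only at the two zeros of $R$. The real solution $z(\tau)$ moves monotonically until it meets a zero of $R$ or a singular point of (4.2).

Near such a point, $d\tau^2\sim t^k\,dt^2$ in a local coordinate $t$. For $k=-2$, the point is reached in infinite time. For $k\ge-1$, it is reached at a finite time $\tau_0$. If $\delta$ is the exponent difference of (4.2) there, the exponent difference in $\tau$ is $2\delta/(k+2)$. Hence

$$(\tau-\tau_0)^2\,W\to\frac{\delta^2}{(k+2)^2}-\frac14 .\tag{B.1}$$

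There are three finite-time cases.

1. At a zero of $R$ that is not a singular point, $\delta=1$ and $k=1$ or $2$. Then $W$ is singular.
2. At a singular point that is a double zero of $R$, regularity leaves $W$ with no poles at all. Then $W$ is constant.
3. At a singular point that is a simple zero of $R$, $k=-1$ and regularity requires $\delta=\frac12$. The solution $z(\tau)$ turns back. Two such points would again leave $W$ with no poles.

Suppose that $W$ is regular and nonconstant, and that $z(\tau)$ does not turn back. If its two limits differ, all three singular points are real, and a Möbius map gives the real type. If they coincide, $z(\tau)$ covers the rest of the real projective line, which gives the complex type.

If $z(\tau)$ turns back, choose a Möbius coordinate $\zeta$ in which the turning point is $0$, the limit is $1$, and the third singular point is $\infty$. Pull the equation back by $\zeta=(2z'-1)^2$. Since $\delta=\frac12$, the point $z'=\frac12$ becomes ordinary, and we obtain the real type in the variable $z'$.

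Finally, an equation of complex type with even $R$ and $Q$ descends to the variable $\zeta=z^2/(1+z^2)$. This is the case just considered, so the operator is also of real type.

### B.2 Absence of hidden symmetries

Suppose that $g\ge2$ in (4.6). Let $\lambda(E)$ be the exponent difference at the chosen end, and let $\lambda'(E)$ and $\lambda''(E)$ be the other two. Since $\lambda^2(E)$ is a nonconstant affine function, for each positive integer $n$ there is a real energy $E_n$ with $\lambda(E_n)=n$.

In the variable $\chi$, the eigenvalue equation is

$$\omega^2(\chi\partial_\chi)^2\psi=(W-E_n)\,\psi,$$

with exponents $\pm n/2$. If $g$ does not divide $n$, both Frobenius solutions are $\chi^{\pm n/2}$ times series in $\chi^g$. There is then no logarithmic solution.

In hypergeometric form, the coefficients $c_j$ of the solution with the lower exponent obey

$$(j+1)(j+1-n)\,c_{j+1}=(j+\alpha_+)(j+\alpha_-)\,c_j,\qquad \alpha_\pm=\tfrac12(1-n+\lambda'\pm\lambda'').$$

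The logarithm is absent only if $\prod_{j=0}^{n-1}(j+\alpha_+)(j+\alpha_-)=0$. Hence, for every $n\equiv1\pmod g$, one of the numbers $(\lambda'\pm\lambda'')^2$ at $E=E_n$ equals $k_n^2$, where

$$k_n\in\mathbb Z,\qquad 0\le k_n\le n-1.\tag{B.2}$$

For $n=1$, this gives $\lambda'^2=\lambda''^2$. All squared exponent differences are affine in $E$, so

$$\lambda''^2-\lambda'^2=C\,(\lambda^2-1)\tag{B.3}$$

identically, for some constant $C$. Consequently $X=k_n^2$ is a root of

$$X^2-(An^2+B)X+C^2(n^2-1)^2=0,\tag{B.4}$$

where the real constants $A$ and $B$ are defined by $A\lambda^2+B=2(\lambda'^2+\lambda''^2)$.

*Real type.* Take the end $z=0$; the other end is symmetric. At $E=0$, (4.3) gives

$$\mu^2-\lambda_1^2=(\lambda_0+2j+1)(\lambda_0+2\lambda_1+2j+1)>|\lambda_0^2-1|.$$

Thus $C$ is real and $|C|>1$. For $n>1$, (B.2) shows that the second root of (B.4) is at least $C^2(n+1)^2$. Hence $k_n^2$ is the smaller root, and the roots differ by at least $(C^2-1)n^2$. In particular, $A^2>4C^2$.

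*Properly complex type.* Here $\lambda'^2$ and $\lambda''^2$ are complex conjugate. Their difference is proportional to the coefficient of $z$ in $ER-Q$, which does not vanish identically. Thus $C$ is imaginary and nonzero. Again $A^2>4C^2$, and $k_n^2$ is the unique positive root for $n>1$.

In both cases $k_n^2$ stays on one branch of (B.4), and the discriminant has a positive leading coefficient. Expanding this branch at large $n$ gives $k_n^2=\sigma^2n^2+O(1)$, where $\sigma>0$ because $C\ne0$. Therefore

$$k_n=\sigma n+O(1/n).$$

The integers $k_{n+g}-k_n$ converge to $\sigma g$, so they are eventually equal to it. Then $k_n-\sigma n$ is eventually constant along the progression. Since it tends to zero, it vanishes.

Thus $X=\sigma^2n^2$ satisfies (B.4) for infinitely many $n$, and so satisfies it identically in $n$. Setting $n=0$ gives $C=0$, a contradiction. Hence $g=1$.

### B.3 Ground states of complex type

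Normalizability requires $\mu>0$ and $\phi\sim|z|^{(1-\mu)/2}$ at both ends of the real line. Continue $\phi$ along a large semicircle in the upper half-plane. It remains the solution with this exponent at infinity, so it returns to the real axis as a multiple of itself. It is therefore an eigenvector of the monodromy around $i$, and by conjugation also of that around $-i$.

All singularities are regular, so it follows that

$$\phi=\phi_0\,p(z),\qquad \phi_0=(1+z^2)^{\beta}e^{\rho\arctan z}.$$

Here $\beta$ and $\rho$ are real, and $p$ is a real polynomial of some degree $j$ with $p(\pm i)\neq0$.

The positive function $\phi_0$ solves (4.2) at $E=0$ with another quadratic $Q_0$ in place of $Q$. The exponents at $\pm i$ agree, while the exponent difference at infinity is $\mu+2j$. Hence

$$Q_0-Q=\bigl[(\mu+2j)^2-\mu^2\bigr](1+z^2).$$

The Wronskian of $\phi$ and $\phi_0$ is $O(|z|^{-\mu-j})$ at infinity. Integrating its derivative gives

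$$j(\mu+j)\int_{-\infty}^{\infty}\frac{\phi\,\phi_0}{1+z^2}\,dz=0.$$

If $\phi$ has no zeros, this forces $j=0$ and $\beta=(1-\mu)/4$, which is (4.5). Conversely, every such $\phi_0$ defines a real quadratic $Q=4P^2\phi_0''/\phi_0$, so all the modes (4.5) occur.
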